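\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fO}{{\mathfrak O}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\G}{\Gamma}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\whG}{\widehat{\Gamma}}
\newcommand{\whq}{\widehat{q}}
\newcommand{\whpi}{\widehat{\pi}}
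\newcommand{\Sol}{{\rm Sol}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\dom}{{\rm dom}}

\begin{document}

\title{The homeomorphism problem for solenoidal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solenoids of dimension one are classified up to homeomorphism by their asymptotic Steinitz orders. We determine the exact complexity of the classification of solenoidal manifolds in each dimension $n \geq 2$: homeomorphism is a universal countable Borel equivalence relation. If the asymptotic Steinitz order is fixed, the relation remains universal if and only if the infinite prime spectrum is non-empty. In that case it is already universal for homogeneous solenoidal manifolds with contractible leaves. The upper bound comes from a classification theorem, valid over all closed manifolds, which states that every homeomorphism is isotopic to one induced by an intertwining of the towers of coverings. For the lower bound we show that commensurability of finitely generated residually finite groups is universal. We also show that isomorphism of these groups is not.
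\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}\label{sec-intro}

A \emph{presentation} is an infinite tower $\cP = \{q_{\ell} \colon M_{\ell} \to M_{\ell-1} \mid \ell \geq 1\}$ of covering maps, of finite degrees $m_{\ell} > 1$, between closed connected topological manifolds of dimension $n \geq 1$. The continuum
\begin{equation}\label{eq-limit}
\cS_{\cP} = \varprojlim \, \{ q_{\ell} \colon M_{\ell} \to M_{\ell -1}\}
\end{equation}
is called a \emph{solenoidal manifold}, or \emph{weak solenoid}, with base $M_0$ \cite{McCord1965,Sullivan2014}. Each projection $\whq_{\ell} \colon \cS_{\cP} \to M_{\ell}$ is a bundle with Cantor fiber. The path components of $\cS_{\cP}$ are its \emph{leaves}.

The \emph{Steinitz order} of $\cP$ is the formal product
\begin{equation}\label{eq-order}
\Pi[\cP] = m_1 m_2 m_3 \cdots = \prod_{p \ {\rm prime}} p^{n(p)} \ , \qquad 0 \leq n(p) \leq \infty \ .
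\end{equation}
It is an \emph{infinite} Steinitz number, meaning that it is not an integer. Two Steinitz numbers $\Pi, \Pi'$ are \emph{asymptotically equivalent} if $m \Pi = m' \Pi'$ for some positive integers $m,m'$. The \emph{infinite prime spectrum} $\pi_{\infty}(\Pi)$ is the set of primes with $n(p) = \infty$. In dimension one there is a classical theorem of Bing and McCord.

\begin{thm}\cite{AF1991,Bing1960,McCord1965}\label{thm-bing}
Two $1$-dimensional solenoids are homeomorphic if and only if their Steinitz orders are asymptotically equivalent.
\end{thm}

Hurder and Lukina asked in \cite{HL2021} how much of Theorem~\ref{thm-bing} survives in higher dimensions. They proved that the asymptotic Steinitz order, and with it the infinite prime spectrum, is a homeomorphism invariant in every dimension. Further invariants are the asymptotic discriminant \cite{HL2019} and the typeset \cite{HL2023}. Clark, Hurder and Lukina \cite{CHL2019} reduced the classification to return equivalence of monodromy actions, under hypotheses which include a strong form of the Borel Conjecture for the base. Over the $n$-torus, the problem amounts to classifying torsion-free abelian groups of rank $n$, and Thomas \cite{Thomas2003} proved that this becomes strictly harder as $n$ grows. These results leave open how hard the general problem is, and how much of it remains once the Steinitz order is known.

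In this work we find the exact complexity of the problem in each dimension, and determine the Steinitz orders for which this complexity is attained. The first step is a criterion for homeomorphism.

\begin{defn}\label{def-intertwining}
An \emph{intertwining} of presentations $\cP$ and $\cP'$ is a sequence of covering maps
$$M'_{k_1} \longleftarrow M_{\ell_1} \longleftarrow M'_{k_2} \longleftarrow M_{\ell_2} \longleftarrow \cdots \ , \qquad k_i < k_{i+1} \ , \ \ell_i < \ell_{i+1} \ ,$$
in which the composition of any two consecutive maps is the corresponding composition of bonding maps of $\cP$ or $\cP'$.
\end{defn}

An intertwining induces a homeomorphism $\cS_{\cP} \to \cS_{\cP'}$. Up to isotopy there are no others.

\begin{thm}\label{thm-intertwine}
Every homeomorphism $\cS_{\cP} \to \cS_{\cP'}$ between solenoidal manifolds is isotopic to one induced by an intertwining. In particular, $\cS_{\cP}$ and $\cS_{\cP'}$ are homeomorphic if and only if $\cP$ and $\cP'$ can be intertwined.
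\end{thm}

This sharpens a theorem of Rogers and Tollefson \cite{RT1972}, by which a homeomorphism is $\varepsilon$-homotopic to a map induced by maps between finite stages. See \cite[Section~3]{CHL2020} and \cite[Section~4]{HL2026} for formulations of their result. Theorem~\ref{thm-intertwine} gives an isotopy and an exactly commuting diagram of coverings, with no hypothesis on the base or the leaves.

The difficulty of a classification problem is measured as follows.

\begin{defn}\label{def-borel}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces $X$ and $X'$. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $\phi \colon X \to X'$ such that $x \, E \, y$ if and only if $\phi(x) \, E' \, \phi(y)$. A Borel equivalence relation is \emph{countable} if its classes are countable. Such a relation is \emph{universal} if every countable Borel equivalence relation has a Borel reduction to it, and \emph{treeable} if its classes are the components of an acyclic Borel graph.
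\end{defn}

Asymptotic equivalence of Steinitz numbers is hyperfinite, hence treeable, and so lies near the bottom of this hierarchy \cite{DJK1994,JKL2002}. In Section~\ref{subsec-space} we describe the standard Borel space $\Sol$ of all solenoidal manifolds, where isomorphic bundles over the same base are identified. Let $\Sol(n,\Pi) \subset \Sol$ consist of those of dimension $n$ whose Steinitz order is asymptotically equivalent to $\Pi$. Here is our main result.

\begin{thm}\label{thm-main}
Homeomorphism is a countable Borel equivalence relation on $\Sol$. Let $n \geq 2$ and let $\Pi$ be an infinite Steinitz number. Then homeomorphism on $\Sol(n,\Pi)$ is universal if and only if $\pi_{\infty}(\Pi) \neq \emptyset$. More precisely:
\begin{enumerate}
\item If $\pi_{\infty}(\Pi) \neq \emptyset$, there is a closed surface $\Sigma$ such that homeomorphism is universal on a family of homogeneous solenoidal manifolds with base $\Sigma \times \mT^{n-2}$, with Steinitz order $\Pi$, and with all leaves copies of $\mR^n$.
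\item Homeomorphism is not universal on the set of all solenoidal manifolds, of all dimensions, whose infinite prime spectrum is empty.
\item For every $\Pi$, homeomorphism on $\Sol(n,\Pi)$ is not treeable.
\end{enumerate}
\end{thm}

Thus $\Sol(1,\Pi)$ is a single homeomorphism class, while for $n \geq 2$ no Borel assignment of asymptotic Steinitz numbers can classify $\Sol(n,\Pi)$. The monodromy actions of the examples in (1) have trivial discriminant. They are therefore stable, and all three Steinitz orders of \cite{HL2021} are constant on the family. In contrast to the toral case, the complexity stops growing at dimension two.

\begin{cor}\label{cor-dyadic}
The homeomorphism relation for all solenoidal manifolds, of all dimensions, is Borel reducible to the homeomorphism relation for homogeneous solenoidal manifolds of Steinitz order $2^{\infty}$ over a single closed surface.
\end{cor}

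The construction also applies to the equivalence relations used to compare minimal equicontinuous Cantor actions, which are recalled in Section~\ref{subsec-equivalence}.

\begin{cor}\label{cor-actions}
Suppose that $\pi_{\infty}(\Pi) \neq \emptyset$. There is a closed surface group $\G$, and a Borel family of free, stable, minimal equicontinuous Cantor actions of $\G$ with Steinitz order $\Pi$, on which return equivalence and continuous orbit equivalence coincide and form a universal countable Borel equivalence relation.
\end{cor}

The main ingredient for Theorem~\ref{thm-main}(1) is a theorem about groups. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. On the space of finitely generated groups, both isomorphism and commensurability are universal countable Borel equivalence relations \cite{Thomas2009,TV1999}. A group acting effectively and equicontinuously on a Cantor set is residually finite, and for residually finite groups the two relations behave differently.

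\begin{thm}\label{thm-groups}
For every prime $p$, commensurability of finitely generated residually $p$ groups is a universal countable Borel equivalence relation. Isomorphism of finitely generated residually finite groups is not universal.
\end{thm}

The role of the prime spectrum can be described briefly. Homeomorphisms of a fixed finite stage act equicontinuously on the towers above it, and by a theorem of Hjorth \cite{Hjorth2005} an action of this kind cannot encode a Bernoulli shift of a free group. When all primes have finite multiplicity, we show that a connected system of identifications of bounded degree always preserves some finite stage. When one prime has infinite multiplicity this fails, and we use a recursive construction of groups to hide an entire orbit of the shift in deeper and deeper stages of a single tower.

Section~\ref{sec-basics} recalls the algebraic model of a solenoidal manifold and defines $\Sol$. Section~\ref{sec-homeo} proves Theorem~\ref{thm-intertwine} and the first assertion of Theorem~\ref{thm-main}. Section~\ref{sec-groups} constructs the groups for Theorem~\ref{thm-groups}, and Section~\ref{sec-universal} uses them to prove Theorem~\ref{thm-main}(1) and the corollaries. Section~\ref{sec-finite} proves the two non-universality statements. Section~\ref{sec-examples} contains examples, the first of which proves Theorem~\ref{thm-main}(3).

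\section{Solenoidal manifolds and Cantor actions}\label{sec-basics}

We collect the background needed later. For more details see \cite{FO2002,HL2021} on solenoids, \cite{RZ2000} on profinite groups, and \cite{Kechris1995} on descriptive set theory.

\subsection{Algebraic model}\label{subsec-model}

Let $M$ be a closed connected manifold, with universal cover $\widetilde{M}$ and fundamental group $\G$. The group $\G$ is finitely generated, and we write $\whG = \whpi_1(M)$ for its full profinite completion. For a closed subgroup $\fE \subset \whG$ of infinite index, set
$$\cS(M,\fE) = \G \backslash (\widetilde{M} \times \whG/\fE) \ .$$
This is a bundle over $M$ whose monodromy is the minimal equicontinuous action of $\G$ on the Cantor set $\whG/\fE$.

A presentation $\cP$ with base $M$ gives, after a choice of basepoints, a chain of finite index subgroups $\G_{\ell} \subset \G$. If $\fE$ is the intersection of their closures, then $\cS_{\cP} \cong \cS(M,\fE)$ as bundles over $M$. Every closed subgroup of infinite index arises in this way. Moreover, $\Pi[\cP]$ equals $\Pi[\whG : \fE]$, the least common multiple of the indices of the open subgroups containing $\fE$. We use the following standard facts \cite{FO2002,McCord1965}.

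\begin{enumerate}
\item[(S1)] The bundles $\cS(M,\fE)$ and $\cS(M,\fE')$ are isomorphic over $M$ if and only if $\fE$ and $\fE'$ are conjugate in $\whG$.
\item[(S2)] A finite covering $f \colon N \to M$ induces an open embedding $f_* \colon \whpi_1(N) \to \whG$. The bundle $\cS(N,\fE) \to N \to M$ is isomorphic to $\cS(M, f_*\fE)$.
\item[(S3)] If $\fE$ is normal, then $\cS(M,\fE)$ is homogeneous, and each leaf is a copy of $(\G \cap \fE) \backslash \widetilde{M}$.
\end{enumerate}
In case (S3), the closure of the monodromy group is $\whG/\fE$ acting freely on itself. In the terminology of \cite{HL2021}, the discriminant is trivial and the action is stable.

\subsection{Equivalence of Cantor actions}\label{subsec-equivalence}

Given a minimal equicontinuous action of $\G$ on a Cantor set, a non-empty clopen set $U$ is \emph{adapted} if its translates form a partition. The \emph{holonomy group} of $U$ is the group of homeomorphisms of $U$ induced by its stabilizer $\G_U$. Two actions are \emph{return equivalent} if some homeomorphism between adapted sets conjugates their holonomy groups. They are \emph{continuously orbit equivalent} if some homeomorphism of the Cantor sets matches their orbits, with continuous orbit cocycles in both directions.

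Cortez and Medynets \cite{CM2016} proved that two free minimal equicontinuous Cantor actions of finitely generated groups are continuously orbit equivalent if and only if they are return equivalent by way of adapted sets whose stabilizers have the same index.

\subsection{The space of solenoidal manifolds}\label{subsec-space}

For a finitely generated group $G$, let $G[k]$ be the intersection of the subgroups of index at most $k$. It is a characteristic subgroup of finite index. We use the same notation, with open subgroups, for a topologically finitely generated profinite group.

The closed subgroups of $\whG$ form a compact metrizable space, the inverse limit of the finite sets of subgroups of $\whG/\whG[k]$. By compactness, two closed subgroups are conjugate if their images in each $\whG/\whG[k]$ are conjugate. Hence the conjugacy classes $[\fE]$ also form a compact metrizable space, denoted by $\cC(\G)$.

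There are only countably many closed connected manifolds up to homeomorphism \cite{CK1970}. Fix a pointed representative $M$ of each, and set
$$\Sol = \{ (M,[\fE]) \mid [\fE] \in \cC(\pi_1(M)) \ , \ \fE \ \text{has infinite index} \} \ .$$
This is a standard Borel space, on which the Steinitz order is a Borel function. One could instead parametrize presentations by their group chains. The map from chains to $\Sol$ is Borel and has a Borel section, so the two homeomorphism relations are Borel reducible to each other.

Finitely generated groups are parametrized as usual by \emph{marked groups}, that is, by normal subgroups of free groups of finite rank.

Throughout, $F_2$ is the free group on $s_1,s_2$, and $\Omega = \{0,1\}^{F_2}$ carries the shift action and the uniform product measure $\mu$. The orbit relation $E_{\infty}$ of this action is a universal countable Borel equivalence relation \cite{DJK1994}.

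\section{Homeomorphisms of solenoidal manifolds}\label{sec-homeo}

In this section we straighten a homeomorphism one chart at a time. The gluing technique is the one used for families of manifolds in \cite{CK1970,Siebenmann1972}.

\subsection{Deformation of embeddings}

We need the relative deformation theorem of Edwards and Kirby in the following form.

\begin{thm}\cite[Theorem~5.1]{EK1971}\label{thm-EK}
Let $U$ be a manifold without boundary. Let $C \subset V \subset U$ and $A \subset O \subset U$, where $C$ is compact, $A$ is closed, and $V$ and $O$ are open. Give the compact-open topology to the space of embeddings $V \to U$ which are the identity on $V \cap O$. There is a neighborhood $\cN$ of the inclusion $\iota$ in this space, and there are homeomorphisms $g_{e,t}$ of $U$, depending continuously on $(e,t) \in \cN \times [0,1]$ and supported in a fixed compact subset of $V$, such that
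$$g_{e,0} = g_{\iota,t} = {\rm id} \ , \qquad g_{e,1}|C = e|C \ , \qquad g_{e,t}|A = {\rm id} \ .$$
\end{thm}

In \cite{EK1971} the conclusion is a deformation of $e$ through embeddings $e_t$ which equal $e$ off a fixed compact subset of $V$ and are the identity on $A \cap V$, with $e_1|C = {\rm id}$ and $\iota_t = \iota$. To obtain the form above, let $g_{e,t}$ be $e \circ e_t^{-1}$ on $e_t(V) = e(V)$ and the identity elsewhere, and shrink $\cN$.

\subsection{Straightening a homeomorphism}

We now prove Theorem~\ref{thm-intertwine}. Let $h \colon \cS_{\cP} \to \cS_{\cP'}$ be a homeomorphism, and put $F = \whq'_0 \circ h \colon \cS_{\cP} \to M'_0$. By a \emph{ball} we mean an open set homeomorphic to Euclidean space. Over a ball $U \subset M_0$ we write $\whq_0^{-1}(U) = U \times \fX$, where $\fX$ is a Cantor set, and $F_x(u) = F(u,x)$. Call $U$ \emph{small} for $h$ if every map $F_x \colon U \to M'_0$ is injective.

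Every point of $M_0$ lies in a small ball. Indeed, by uniform continuity we can choose $U$ so that each set $F_x(U)$ lies in some ball $U' \subset M'_0$. The connected set $h(U \times \{x\})$ then lies in a single plaque $U' \times \{x'\}$, and $\whq'_0$ is injective on this plaque.

The same applies to $h^{-1}$. By invariance of domain, $M_0$ and $M'_0$ have the same dimension, and over a small ball each $F_x$ is an open embedding. By the stability of local degree, $(u,x) \mapsto (F_x(u),x)$ is then an open embedding of $U \times \fX$ in $M'_0 \times \fX$.

Say that $h$ is \emph{flat} over an open set $O \subset M_0$ if, for some $\ell$, the map $F$ is constant on each fiber of $\whq_{\ell}$ lying over $O$. Cover $M_0$ by compact sets $K_1, \ldots, K_m$, each contained in a small ball. We show by induction on $j$ that, after an isotopy of $h$,
\begin{enumerate}
\item[(a)] $h$ is flat over an open neighborhood $O$ of $K_1 \cup \cdots \cup K_j$;
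\item[(b)] each $K_i$, $1 \leq i \leq m$, lies in a ball $U_i$ which is small for $h$.
\end{enumerate}
For $j = 0$ take $O = \emptyset$. Assume (a) and (b) for some $j < m$, and put $U = U_{j+1}$. Choose a compact neighborhood $C$ of $K_{j+1}$ and an open set $V \supset C$ with compact closure in $U$. Choose an open neighborhood $O'$ of $K_1 \cup \cdots \cup K_j$ with $\overline{O'} \subset O$.

Fix $z \in \fX$. For $x$ near $z$ we have $F_z(\overline{V}) \subset F_x(U)$, so there is an embedding
$$e_x = F_x^{-1} \circ F_z|V \colon V \to U \ .$$
It depends continuously on $x$, and $e_z$ is the inclusion. By (a), we have $F_x = F_z$ on $O \cap U$ for $x$ near $z$, and then $e_x$ is the identity on $O \cap V$. Theorem~\ref{thm-EK}, applied to $\overline{O'} \cap U \subset O \cap U$, gives isotopies $g_{e_x,t}$ for all $x$ in a neighborhood of $z$.

Partition $\fX$ into finitely many clopen pieces, each contained in such a neighborhood of some point $z$. On each piece use that point $z$ to define
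$$g_t(u,x) = (g_{e_x,t}(u), x) \ .$$
Extended by the identity, $g_t$ is an isotopy of $\cS_{\cP}$ with $g_0 = {\rm id}$. Over $O'$ we have $F \circ g_1 = F$. For $u \in C$ we have
$$F(g_1(u,x)) = F_x(e_x(u)) = F_z(u) \ ,$$
which depends on $x$ only through the piece containing it. For large $\ell$, each piece is a union of fibers of $\whq_{\ell}$. Thus $h \circ g_1$ is flat over the union of $O'$ and the interior of $C$, which gives (a) for $j+1$.

To keep (b), first choose balls $U_i^- \supset K_i$ with compact closure in $U_i$. If the neighborhoods of the points $z$ are small enough, then $\whq_0 \circ g_t$ is so close to $\whq_0$ that $g_t$ carries $\whq_0^{-1}(U_i^-)$ into $\whq_0^{-1}(U_i)$ for all $i$ and $t$. Then $g_1$ embeds each plaque over $U_i^-$ in a plaque over $U_i$, so $U_i^-$ is small for $h \circ g_1$. This completes the induction.

We may therefore assume that $h$ is flat over $M_0$, that is,
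\begin{equation}\label{eq-flat}
\whq'_0 \circ h = f \circ \whq_{\ell}
\end{equation}
for some $\ell$ and some continuous map $f \colon M_{\ell} \to M'_0$. By (b), $f$ is locally injective. It is thus a local homeomorphism of closed connected manifolds, hence a finite covering.

Identify $\cS_{\cP}$ with $\cS_{\cP'}$ using $h$. By \eqref{eq-flat}, the manifolds $M_j$ for $j \geq \ell$, and the manifolds $M'_k$, are finite coverings of $M'_0$ which are quotients of one Cantor bundle. They correspond to two refining sequences of monodromy-invariant clopen partitions of its fiber. Both sequences separate points, so by compactness each partition in either sequence is refined by a partition in the other. Alternating between the two sequences gives an intertwining which induces $h$. This proves Theorem~\ref{thm-intertwine}.

\subsection{The homeomorphism relation}

\begin{cor}\label{cor-criterion}
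The spaces $\cS(M,\fE)$ and $\cS(M',\fE')$ are homeomorphic if and only if there are finite coverings $f \colon N \to M$ and $f' \colon N \to M'$, with $N$ connected, and a closed subgroup $\fE'' \subset \whpi_1(N)$, such that
$$[f_*\fE''] = [\fE] \qquad \text{and} \qquad [f'_*\fE''] = [\fE'] \ .$$
\end{cor}
\proof
The condition is sufficient by (S2). Conversely, choose presentations and a homeomorphism satisfying \eqref{eq-flat}. Take $N = M_{\ell}$ with its two covering maps, and let $\fE''$ describe the bundle $\whq_{\ell}$. Then (S1) and (S2) give the two equalities.
\endproof

There are only countably many choices of $N$ and of the homomorphisms induced by $f$ and $f'$ on fundamental groups. For each choice, the pairs $([f_*\fE''],[f'_*\fE''])$ form a compact subset of $\cC(\pi_1(M)) \times \cC(\pi_1(M'))$. This subset has finite sections, because $[\fE''] \mapsto [f_*\fE'']$ is at most $\deg(f)$-to-one, and likewise for $f'$. Hence homeomorphism is a Borel relation on $\Sol$ with countable classes. This is the first assertion of Theorem~\ref{thm-main}.

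\section{Commensurability of residually finite groups}\label{sec-groups}

Fix a prime $p$, and write $G_{(p)}$ for the pro-$p$ completion of a group $G$. A subgroup is \emph{$p$-open} if it contains a normal subgroup whose index is a power of $p$. A $p$-open subgroup of a $p$-open subgroup is $p$-open. So if $H \subset G$ is $p$-open, then $H_{(p)}$ is the closure of $H$ in $G_{(p)}$.

Write $G \approx G'$ if $G$ and $G'$ have isomorphic $p$-open subgroups. This is an equivalence relation compatible with direct products. The classes $[G]$ of finitely generated groups therefore form a commutative monoid, with $[G] + [G'] = [G \times G']$.

We use two further properties.
\begin{itemize}
\item An infinite group is \emph{irreducible} if no subgroup of finite index has non-trivial normal subgroups $N, N'$, possibly equal, with $[N,N'] = 1$. This passes to subgroups of finite index. It implies that every subgroup of finite index has trivial centralizer.
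\item A \emph{free pair} in $G$ is a pair of elements whose images form a basis of a free pro-$p$ subgroup of $G_{(p)}$. We say $G$ has \emph{property} (F) if each non-trivial normal subgroup of a finite index subgroup of $G$ contains a free pair in $G$.
\end{itemize}
A pair which is mapped to a free pair by a homomorphism is itself a free pair. A free pair in a $p$-open subgroup of $G$ is a free pair in $G$.

The goal of this section is the following result, which contains the first assertion of Theorem~\ref{thm-groups}.

\begin{thm}\label{thm-family}
There is an integer $r$ and a Borel family $\{Q_x \mid x \in \Omega\}$ of residually $p$ groups, marked by $2r$ generators, such that:
\begin{enumerate}
\item if $x \, E_{\infty} \, y$, then $Q_x \approx Q_y$;
\item if $Q_x$ and $Q_y$ are commensurable, then $x \, E_{\infty} \, y$;
\item each $Q_x$ has property {\rm (F)}.
\end{enumerate}
\end{thm}

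We first label each $x \in \Omega$ by an irreducible group $B_x$. The group $Q_x$ will be a finitely generated substitute for the direct product of all the labels along the orbit of $x$.

\subsection{Labels}

\begin{lemma}\label{lem-labels}
There is a Borel family $\{B_x \mid x \in \Omega\}$ of pairwise non-commensurable groups, marked by six generators of order dividing $p$, each of which is residually $p$, is irreducible, and has property {\rm (F)}.
\end{lemma}
\proof
A free product of residually $p$ groups is residually $p$ \cite{Gruenberg1957}. So $L = \mZ/p * \mZ/p$ has a strictly descending chain of normal subgroups $L_k$ of $p$-power index. Pick $t_k \in L_k \setminus L_{k+1}$. Let $H$ be the Heisenberg group over $\mF_p$, and let $\alpha, \beta \in H$ be non-commuting elements of order $p$. Define
$$\rho_k \colon L * \langle y \mid y^p \rangle * \langle z \mid z^p \rangle \longrightarrow H \wr (L/L_{k+1})$$
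to be the quotient map on $L$, to send $y$ to $\alpha$ in the coordinate $1$, and to send $z$ to $\beta$ in the coordinate $t_k$. The element $\rho_j([t_k y t_k^{-1}, z])$ is non-trivial exactly when $t_k L_{j+1} = t_j L_{j+1}$, that is, when $j = k$.

For non-empty $I \subset \mN$, let $C_I$ be the image of $\prod_{k \in I} \rho_k$, and put $B_I = C_I * L$. These are residually $p$ groups with six marked generators of order dividing $p$. The map $I \mapsto B_I$ to the space of marked groups is Borel, and it is injective by the previous paragraph.

Let $N$ and $N'$ be non-trivial normal subgroups of a finite index subgroup of $B_I$. The two free factors are malnormal and of infinite index, so neither $N$ nor $N'$ lies in a conjugate of a factor. By the Kurosh theorem, each contains a conjugate of a cyclically reduced word of length at least $2$. Choose finite $p$-quotients $\overline{C}$ of $C_I$ and $\overline{L}$ of $L$, of order at least $3$, in which the letters of these two words survive. The words then have infinite order in $\overline{C} * \overline{L}$.

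The kernel $\Phi$ of $\overline{C} * \overline{L} \to \overline{C} \times \overline{L}$ is a $p$-open non-abelian free subgroup. The images of $N$ and $N'$ meet $\Phi$ in non-trivial normal subgroups of a finite index subgroup of $\Phi$. In a non-abelian free group, two non-trivial normal subgroups never commute. Hence $B_I$ is irreducible. Taking $N' = N$, we find two elements of $N$ with non-commuting images in $\Phi$. Closed subgroups of free pro-$p$ groups are free \cite[Section~7.7]{RZ2000}, so these images form a free pair. Hence $B_I$ has property (F).

A finitely generated group is commensurable with only countably many marked groups. So commensurability of the $B_I$ defines an analytic equivalence relation with countable classes on the sets $I$. It is meager by the Kuratowski--Ulam theorem. Mycielski's theorem \cite[Theorem~19.1]{Kechris1995} then gives a Cantor set of pairwise inequivalent sets $I$, which we identify with $\Omega$.
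\endproof

\subsection{A recursive construction}

The next construction combines the commutator trick of Neumann and Neumann \cite{NN1959} with the kind of wreath recursion used for branch groups \cite{BGS2003}.

Put $q = p^3 \geq 8$ and $T = \{1, s_1^{\pm 1}, s_2^{\pm 1}\} \subset F_2$. For each $x \in \Omega$ introduce three \emph{states} $u_x$, $w_x$ and $\lambda_x$. The states $\lambda_x$ are called \emph{terminal}. Each non-terminal state $\sigma$ has a finite multiset $c(\sigma)$ of \emph{children}, written as a formal sum:
\begin{equation}\label{eq-children}
c(u_x) = \sum_{t \in T} \, (u_{tx} + w_{tx} + q \, \lambda_{tx}) \ , \qquad c(w_x) = (q-1) \, c(u_x) - u_x - \lambda_x \ .
\end{equation}
As $1 \in T$, all multiplicities are non-negative, and $\lambda_x$ is a child of both $u_x$ and $w_x$. List the children of $\sigma$, with repetitions, as $\sigma_1, \ldots, \sigma_{d(\sigma)}$, in an order determined by \eqref{eq-children} independently of $x$. Let $r \geq 6$ be an upper bound for the numbers $d(\sigma)$.

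Put $W_k(\lambda_x) = B_x$ for all $k \geq 0$. For non-terminal $\sigma$, put
$$W_0(\sigma) = 1 \ , \qquad W_{k+1}(\sigma) = \prod_{i=1}^{d(\sigma)} \left( W_k(\sigma_i) \wr \mZ/q \right) \ .$$
There are natural surjections $W_{k+1}(\sigma) \to W_k(\sigma)$, and we let $W(\sigma)$ be the inverse limit. All these groups are residually $p$. For non-terminal $\sigma$ we have
\begin{equation}\label{eq-wreath}
W(\sigma) = \prod_{i=1}^{d(\sigma)} \left( W(\sigma_i) \wr \mZ/q \right) \ .
\end{equation}

Define elements $a_j(\sigma), b_j(\sigma) \in W(\sigma)$ for $1 \leq j \leq r$ as follows. If $\sigma = \lambda_x$, then $b_1(\sigma), \ldots, b_6(\sigma)$ are the generators of $B_x$, and the other elements are trivial. If $\sigma$ is non-terminal, then $a_j(\sigma)$ is the standard generator of $\mZ/q$ in the $j$-th factor of \eqref{eq-wreath}, or is trivial if $j > d(\sigma)$. The element $b_j(\sigma)$ has, for every $i$, the $i$-th component
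\begin{equation}\label{eq-recursion}
\left( b_j(\sigma_i), \, a_j(\sigma_i), \, 1, \ldots, 1 \right) \in W(\sigma_i)^{\mZ/q} \ ,
\end{equation}
where the coordinates are numbered from $0$. This determines the image of $b_j(\sigma)$ in $W_k(\sigma)$ by induction on $k$. The same induction shows that all these elements have order dividing $q$. Note that the elements $a_1(\sigma), \ldots, a_r(\sigma)$ commute. Set
$$Q(\sigma) = \langle a_j(\sigma), b_j(\sigma) \mid 1 \leq j \leq r \rangle \ , \qquad Q_x = Q(u_x) \ .$$
Then $Q(\lambda_x) = B_x$. Each $Q(\sigma)$ is residually $p$, and its commutator subgroup $Q(\sigma)'$ has $p$-power index.

The family $\{Q_x\}$ is Borel. Indeed, a word is trivial in $Q_x$ exactly when it is trivial in every $W_k(u_x)$. For fixed $k$, this amounts to a condition independent of $x$, together with the triviality of finitely many fixed words in groups $B_{gx}$, $g \in F_2$.

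\begin{lemma}\label{lem-branch}
For each non-terminal state $\sigma$,
$$\prod_{i=1}^{d(\sigma)} \left( Q(\sigma_i)' \right)^{\mZ/q} \ \subset \ Q(\sigma) \ \subset \ \prod_{i=1}^{d(\sigma)} \left( Q(\sigma_i) \wr \mZ/q \right) \ .$$
The group on the left is normal, of $p$-power index, in the group on the right. In particular, $[Q(\sigma)] = q \sum_i [Q(\sigma_i)]$.
\end{lemma}
\proof
Only the first inclusion needs an argument. Fix $i$, and abbreviate $a_j = a_j(\sigma_i)$ and $b_j = b_j(\sigma_i)$. Conjugating $b_j(\sigma)$ by powers of $a_i(\sigma)$ gives elements $\beta_{j,k} \in Q(\sigma)$ for $k \in \mZ/q$. The element $\beta_{j,k}$ agrees with $b_j(\sigma)$ outside the $i$-th factor. In that factor it has $b_j$ in coordinate $k$, has $a_j$ in coordinate $k+1$, and is trivial elsewhere. Thus $\beta_{j,k}^{-1} \beta_{j,l}$ is supported on the coordinates $k, k+1, l, l+1$ of the $i$-th factor.

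Since $q \geq 8$ and $[a_j,a_m] = 1$, the commutators
$$[\, \beta_{j,2}^{-1}\beta_{j,0} \, , \, \beta_{m,4}^{-1}\beta_{m,0} \,] \qquad \text{and} \qquad [\, \beta_{j,2}^{-1}\beta_{j,0} \, , \, \beta_{m,4}^{-1}\beta_{m,-1} \,]$$
are supported on the coordinate $0$ of the $i$-th factor. There they equal $[b_j,b_m]$ and $[b_j,a_m]$, respectively. These elements normally generate $Q(\sigma_i)'$ in $Q(\sigma_i)$.

Conjugation by $\beta_{j,0}$ and by $\beta_{j,-1}$ acts on this coordinate as conjugation by $b_j$ and by $a_j$. So $Q(\sigma)$ contains the copy of $Q(\sigma_i)'$ in coordinate $0$. Conjugating by $a_i(\sigma)$ gives the other coordinates.
\endproof

\subsection{Invariance along orbits}

We prove Theorem~\ref{thm-family}(1). The multiplicities in \eqref{eq-children} were chosen for the following absorption argument, of a type familiar from the monoids of graph algebras \cite{AMP2007}. Put
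$$U_x = [Q_x] \ , \qquad Y_x = [Q(u_x)] + [Q(w_x)] + q \, [B_x] \ .$$
By Lemma~\ref{lem-branch} and \eqref{eq-children},
\begin{equation}\label{eq-monoid}
U_x = q \sum_{t \in T} Y_{tx} \ , \qquad [Q(w_x)] + q \, U_x + q \, [B_x] = (q-1) \, U_x \ .
\end{equation}
Adding $U_x$ to both sides of the second equation gives
\begin{equation}\label{eq-absorb}
q \, U_x + Y_x = q \, U_x \ .
\end{equation}
The first equation in \eqref{eq-monoid} shows that $q \, U_{tx}$ is a summand of $U_x$ for each $t \in T$. By induction on word length, $q \, U_{gx}$ is a summand of $U_x$ for each $g \in F_2$. Applying \eqref{eq-absorb} at $gx$, we obtain $U_x + Y_{gx} = U_x$ for all $g$. As $U_{gx}$ is a sum of terms $Y_{tgx}$, it follows that $U_x + U_{gx} = U_x$. Exchanging the roles of $x$ and $gx$ gives
$$U_x = U_x + U_{gx} = U_{gx} \ .$$
That is, $Q_x \approx Q_{gx}$.

\subsection{Recovering the orbit}

The decomposition \eqref{eq-wreath} unfolds into a rooted tree. The root has state $\sigma$. A vertex with non-terminal state $\tau$ has children $(i,k)$ of state $\tau_i$, for $1 \leq i \leq d(\tau)$ and $k \in \mZ/q$. A vertex with terminal state has no children. The group $W(\sigma)$ acts on this tree and preserves states.

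For a vertex $v$ with state $\sigma_v$, let $W_v \cong W(\sigma_v)$ be the subgroup of elements supported at $v$. We have $g W_v g^{-1} = W_{gv}$. The groups $W_v$ and $W_{v'}$ commute when $v$ and $v'$ are incomparable. The stabilizer of $v$ is $p$-open and has a projection $g \mapsto g_v$ onto $W_v$, where $g$ and $g_v$ act alike on $W_v$ by conjugation. Let $V_k$ consist of the vertices of depth $k$ and the terminal vertices of smaller depth.

\begin{lemma}\label{lem-rigid}
Let $Q_0 \subset Q(\sigma)$ have finite index, and put $R_v = Q_0 \cap W_v$. Then $R_v$ is a finite index subgroup of $Q(\sigma_v) \subset W_v$, and $\prod_{v \in V_k} R_v$ has finite index in $Q_0$ for each $k$. The $Q(\sigma)$-orbit of a vertex of depth $k$ has $q^k$ elements.
\end{lemma}
\proof
Iterating Lemma~\ref{lem-branch} shows that $Q(\sigma) \cap W_v \subset Q(\sigma_v)$, and that the intersection of $Q(\sigma)$ with $\prod_{v \in V_k} Q(\sigma_v)$ has finite index in both groups. The same then holds for $Q_0$, which gives the claims about $R_v$.

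The element $a_i(\sigma)$ permutes the $q$ vertices $(i,k)$ transitively. The elements $\beta_{j,k}$ and $\beta_{j,k-1}$ show that the stabilizer of $(i,k)$ in $Q(\sigma)$ projects onto $Q(\sigma_i)$. The last claim follows by induction on the depth.
\endproof

We now prove Theorem~\ref{thm-family}(2). Suppose that $Q_x$ and $Q_y$ are commensurable. Since $\lambda_x$ is a child of $u_x$, Lemma~\ref{lem-rigid} shows that each finite index subgroup of $Q_x$ contains a finite index subgroup of the form $B \times C$, with $B$ of finite index in $B_x$. So $Q_y$ has a finite index subgroup $Q_0 = B \times C$ of this form. Let $\eta \colon Q_0 \to B$ be the projection, and choose $k$ with $q^k > [Q_y : Q_0]$. We work in the tree with root $u_y$.

The groups $\eta(R_v)$, $v \in V_k$, commute with one another and generate a finite index subgroup of $B$, in which each is normal. As $B$ is irreducible, there is exactly one $v \in V_k$ with $\eta(R_v) \neq 1$, and $\eta(R_v)$ has finite index in $B$. By uniqueness, $Q_0$ fixes $v$. The $Q_y$-orbit of $v$ thus has fewer than $q^k$ elements, so $v$ has depth less than $k$ and is terminal. Its state is $\lambda_{gy}$ for some $g \in F_2$, and $R_v$ has finite index in $B_{gy}$.

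The group $B \cap \prod_{v' \in V_k} R_{v'}$ has finite index in $B$, so it contains an element $b$ which fails to commute with $\eta(\rho)$ for some $\rho \in R_v$. Since $b$ normalizes $R_v$, we have
$$1 \neq [b,\eta(\rho)] = [b,\rho] \in B \cap R_v \ .$$
Now $B \cap R_v$ and $C \cap R_v$ are commuting normal subgroups of the irreducible group $R_v$. Hence $C \cap R_v = 1$, and $\eta$ embeds $R_v$ in $B$ with finite index. So $B_{gy}$ is commensurable with $B_x$, and $x = gy$ by Lemma~\ref{lem-labels}.

It remains to prove Theorem~\ref{thm-family}(3). Let $N$ be a normal subgroup of a finite index subgroup $Q_0 \subset Q_x$, and let $1 \neq g \in N$. Every non-terminal vertex has a terminal child. So there is a terminal vertex $v$ such that either $gv \neq v$, or $gv = v$ and $g_v \neq 1$. Let $\lambda_y$ be its state.

In the first case, choose non-commuting $\rho, \rho' \in R_v$. As $g \rho^{-1} g^{-1}$ commutes with $R_v$,
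$$[\rho,\rho'] = [g \rho^{-1} g^{-1} \rho, \rho'] \in N \cap R_v \ .$$
In the second case, $[g,\rho] = [g_v,\rho] \in N \cap R_v$ is non-trivial for some $\rho \in R_v$, because $R_v$ has trivial centralizer in $B_y$. In both cases $N \cap R_v$ is a non-trivial normal subgroup of $R_v$. By Lemma~\ref{lem-labels} it contains a free pair in $B_y$. The stabilizer of $v$ in $Q_x$ is $p$-open and projects to $B_y$, so this is also a free pair in $Q_x$. This completes the proof of Theorem~\ref{thm-family}.

\section{Non-empty infinite prime spectrum}\label{sec-universal}

In this section we prove Theorem~\ref{thm-main}(1). Fix $n \geq 2$, a Steinitz number $\Pi$ and a prime $p \in \pi_{\infty}(\Pi)$. Let $\{Q_x\}$ be the family of Theorem~\ref{thm-family} for this prime.

\subsection{A family of solenoidal manifolds}

Let $\mZ_{\Pi}$ be the inverse limit of the rings $\mZ/m$, over the integers $m$ dividing $\Pi$. Put
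$$G_x = Q_x \times \mZ \ \subset \ \fG_x = (Q_x)_{(p)} \times \mZ_{\Pi} \ .$$
The profinite group $\fG_x$ has Steinitz order $\Pi$. Its dense subgroup $G_x$ is marked by $k = 2r+1$ generators.

Let $H$ be an orientable $3$-dimensional handlebody of genus $2k$, and fix a basis of $\pi_1(H)$. Let $\theta_x \colon \pi_1(H) \to G_x$ send the first $k$ basis elements to the generators, and the last $k$ to the identity. Put
$$\Sigma = \partial H \ , \qquad M = \Sigma \times \mT^{n-2} \ , \qquad \G = \pi_1(M) \ .$$
Composing $\theta_x$ with the surjections $\G \to \pi_1(\Sigma) \to \pi_1(H)$ gives a surjection $\G \to G_x$. Let $\fK_x$ be the kernel of its extension $\whG \to \fG_x$.

To make the leaves simply connected, we shrink $\fK_x$ in a canonical way which still allows $Q_x$ to be recovered. Let $\fP$ be the kernel of ${\rm GL}_2(\mF_p[[t]]) \to {\rm GL}_2(\mF_p)$. It is a pro-$p$ group, the inverse limit of its finite images $\fP_j \subset {\rm GL}_2(\mF_p[t]/t^j)$. The next theorem is due to Zubkov for odd $p$, and to Ben-Ezra and Zelmanov for $p=2$.

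\begin{thm}\cite{BEZ2021,Zubkov1987}\label{thm-zubkov}
The free pro-$p$ group of rank $2$ contains an element $\omega \neq 1$ which is killed by every continuous homomorphism to $\fP$.
\end{thm}

We say that $\fP$ \emph{satisfies the identity} $\omega$. This property passes to closed subgroups, continuous quotients and direct products. Let $\fE_x$ be the intersection of the kernels of all continuous homomorphisms $\fK_x \to \fP_j$, for all $j \geq 1$, and set
$$\cS_x = \cS(M,\fE_x) \ .$$

\begin{lemma}\label{lem-properties}
The subgroup $\fE_x$ is normal in $\whG$, and $\fK_x/\fE_x$ is a pro-$p$ group satisfying the identity $\omega$. We have $\Pi[\whG : \fE_x] = \Pi$ and $\G \cap \fE_x = 1$. The map $x \mapsto \fE_x$ is Borel.
\end{lemma}
\proof
The subgroup $\fE_x$ is invariant under all continuous automorphisms of $\fK_x$, and $\fK_x/\fE_x$ embeds in a product of groups $\fP_j$. This gives the first sentence. As $p^{\infty}$ divides $\Pi$, it also gives the Steinitz order.

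The group $\pi_1(\Sigma)$ is residually free \cite{Baumslag1962}, and hence so is $\G$. The group $\fP$ contains a finite index subgroup of ${\rm SL}_2(\mF_p[t])$, and therefore a non-abelian free group. So each $1 \neq \gamma \in \G$ survives under some homomorphism $\G \to \fP_j$. Its extension to $\whG$ kills $\fE_x$, and thus $\gamma \notin \fE_x$.

The group $\fK_x$ is the intersection of the kernels of the maps $\whG \to P \times \mZ/m$ induced by a homomorphism from $Q_x$ to a finite $p$-group $P$, with $m$ dividing $\Pi$. There are countably many possible maps, and each occurs for a Borel set of $x$. So $x \mapsto \fK_x$ is Borel. Finally, $\fE_x$ is the intersection over $i$ of the subgroups of $\fK_x \whG[i]$ killed by all homomorphisms from $\fK_x \whG[i]/\whG[i]$ to the groups $\fP_j$. Each of these subgroups is a locally constant function of $\fK_x$.
\endproof

By (S3), each $\cS_x$ is homogeneous, has Steinitz order $\Pi$, and has all leaves copies of $\widetilde{M} = \mR^n$.

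\subsection{Constructing homeomorphisms}

\begin{prop}\label{prop-forward}
Suppose that $x \, E_{\infty} \, y$. Then $M$ has finite coverings $M_x$ and $M_y$ of the same degree, with $\fE_x \subset \whpi_1(M_x)$ and $\fE_y \subset \whpi_1(M_y)$, and there is a homeomorphism $f \colon M_x \to M_y$ with $f_* \fE_x = \fE_y$. In particular, $\cS_x$ and $\cS_y$ are homeomorphic.
\end{prop}
\proof
By Theorem~\ref{thm-family}(1), there are isomorphic $p$-open subgroups $Q_x^0 \subset Q_x$ and $Q_y^0 \subset Q_y$, of indices $p^a$ and $p^b$. The subgroups
$$G_x^0 = Q_x^0 \times p^b \mZ \subset G_x \ , \qquad G_y^0 = Q_y^0 \times p^a \mZ \subset G_y$$
both have index $m = p^{a+b}$. Since $p^{\infty}$ divides $\Pi$, multiplication by $p$ on $\mZ_{\Pi}$ is injective with image of index $p$. So the closures $\fG_x^0 \subset \fG_x$ and $\fG_y^0 \subset \fG_y$ are open of index $m$. The product isomorphism $\psi \colon G_x^0 \to G_y^0$ extends to an isomorphism $\fG_x^0 \to \fG_y^0$.

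Let $H_x \to H$ be the covering associated to $\theta_x^{-1}(G_x^0)$. It is a handlebody, and its fundamental group is that of the Schreier graph of $G_x^0$, which has $m$ vertices and $2km$ edges. The $km$ edges labeled by the last $k$ basis elements are loops. A spanning tree therefore gives a basis of $\pi_1(H_x)$ in which $km$ elements are killed by $\theta_x$. The remaining $\nu = km - m + 1 \leq km$ elements map to generators of $G_x^0$. The same holds for $y$.

In these bases, the surjections $\psi \circ \theta_x$ and $\theta_y$ onto $G_y^0$ are given by tuples $(\vec{g}, 1, \ldots, 1)$ and $(\vec{h}, 1, \ldots, 1)$ of length $\nu + km \geq 2\nu$, where $\vec{g}$ and $\vec{h}$ are generating $\nu$-tuples. Nielsen moves on the first $2\nu$ entries give
$$(\vec{g}, \vec{1}) \ \longrightarrow \ (\vec{g}, \vec{h}) \ \longrightarrow \ (\vec{1}, \vec{h}) \ \longrightarrow \ (\vec{h}, \vec{1}) \ .$$
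Hence there is an isomorphism $\alpha \colon \pi_1(H_x) \to \pi_1(H_y)$ with $\theta_y \circ \alpha = \psi \circ \theta_x$.

Every isomorphism between the fundamental groups of two orientable handlebodies is induced by a homeomorphism \cite{McMillan1963}. Realize $\alpha$ in this way, restrict to the boundaries, and take the product with the identity of $\mT^{n-2}$. We obtain a homeomorphism $f$ between the connected degree $m$ coverings $M_x = \partial H_x \times \mT^{n-2}$ and $M_y = \partial H_y \times \mT^{n-2}$ of $M$.

The group $\whpi_1(M_x)$ is the preimage of $\fG_x^0$ in $\whG$, and the kernel of its map to $\fG_x^0$ is $\fK_x$. The same holds for $y$. As $\psi$ extends to the closures, $f_* \fK_x = \fK_y$. The subgroup $\fE_x$ is defined in terms of the profinite group $\fK_x$ alone, so $f_* \fE_x = \fE_y$. The last assertion follows from (S2).
\endproof

\subsection{Distinguishing the solenoidal manifolds}

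\begin{prop}\label{prop-backward}
Let $\varphi \colon \Lambda \to \Lambda'$ be an isomorphism between finite index subgroups of $\G$. Suppose that $\fE_x \subset \widehat{\Lambda}$, and that the extension $\widehat{\varphi} \colon \widehat{\Lambda} \to \widehat{\Lambda}'$ maps $\fE_x$ onto $\fE_y$. Then $x \, E_{\infty} \, y$.
\end{prop}
\proof
Let $J$ and $J'$ be the kernels of $\Lambda \to Q_x$ and $\Lambda' \to Q_y$. The image of $J$ in $G_x$ lies in the factor $\mZ$, so $[J,J] \subset \fK_x \cap \widehat{\Lambda}$.

Let $\chi$ be the composition of $\widehat{\varphi}$ with the map $\widehat{\Lambda}' \to (Q_y)_{(p)}$. It kills $\fE_x$, because $\fE_y \subset \fK_y$. So $\chi(\fK_x \cap \widehat{\Lambda})$ satisfies the identity $\omega$, by Lemma~\ref{lem-properties}.

The group $N = \chi(J)$ is normal in the finite index subgroup $\chi(\Lambda)$ of $Q_y$. Its commutator subgroup lies in $\chi(\fK_x \cap \widehat{\Lambda})$, and so contains no free pair. Property (F) gives $[N,N] = 1$. Then $N$ contains no free pair, and property (F) gives $N = 1$.

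Thus $\varphi(J) \subset J'$, and by symmetry $\varphi(J) = J'$. So $\varphi$ induces an isomorphism between finite index subgroups of $Q_x$ and $Q_y$, and Theorem~\ref{thm-family}(2) applies.
\endproof

Suppose that $\cS_x$ and $\cS_y$ are homeomorphic. Since $\fE_x$ and $\fE_y$ are normal, Corollary~\ref{cor-criterion} provides an isomorphism $\varphi = f'_* \circ f_*^{-1}$ as in Proposition~\ref{prop-backward}. Together with Proposition~\ref{prop-forward}, this shows that $x \mapsto (M,[\fE_x])$ is a Borel reduction of $E_{\infty}$ to homeomorphism. This proves Theorem~\ref{thm-main}(1). Corollary~\ref{cor-dyadic} is the case $n=2$ and $\Pi = 2^{\infty}$, combined with the first assertion of Theorem~\ref{thm-main}.

For Corollary~\ref{cor-actions}, take $n = 2$ and consider the actions of $\G$ on $\whG/\fE_x$. They are free and stable by Lemma~\ref{lem-properties}. If $x \, E_{\infty} \, y$, then Proposition~\ref{prop-forward} gives a return equivalence using stabilizers of equal index. The actions are then continuously orbit equivalent. In turn, continuous orbit equivalence implies return equivalence, as recalled in Section~\ref{subsec-equivalence}.

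Finally, suppose that the actions for $x$ and $y$ are return equivalent. By freeness, the holonomy groups of the two adapted sets are their stabilizers $\Lambda$ and $\Lambda'$, so we obtain an isomorphism $\varphi \colon \Lambda \to \Lambda'$. The kernels of the actions of $\widehat{\Lambda}$ and $\widehat{\Lambda}'$ on the adapted sets are $\fE_x$ and $\fE_y$, and these correspond under $\widehat{\varphi}$. Proposition~\ref{prop-backward} gives $x \, E_{\infty} \, y$. This proves Corollary~\ref{cor-actions}.

\section{Empty infinite prime spectrum}\label{sec-finite}

In this section we prove Theorem~\ref{thm-main}(2) and the second assertion of Theorem~\ref{thm-groups}. In both cases we rule out every countable-to-one Borel map on $\Omega$ which sends orbits into equivalence classes. A Borel reduction of $E_{\infty}$ is such a map.

\subsection{An obstruction}

The next lemma is a version of Hjorth's theorem that the Bernoulli shift is antimodular \cite{Hjorth2005}, in which a set of small measure may be discarded. Its proof follows the representation-theoretic approach of Kechris \cite{Kechris2005} and of Epstein and Tsankov \cite{ET2010}.

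\begin{lemma}\label{lem-hjorth}
Let $\kappa_k$, $k \geq 1$, be Borel maps from $\Omega$ to countable sets, with $\kappa_k$ a function of $\kappa_{k+1}$. Suppose that for each $s \in \{s_1,s_2\}$ there is a Borel set $\Omega_s$ with $\mu(\Omega_s) \geq 9/10$, and a countable Borel partition of $\Omega_s$, such that for $x,y$ in the same piece and all $k$,
\begin{equation}\label{eq-modular}
\kappa_k(x) = \kappa_k(y) \quad \Longleftrightarrow \quad \kappa_k(sx) = \kappa_k(sy) \ .
\end{equation}
Then the map $x \mapsto (\kappa_k(x))_{k \geq 1}$ is not countable-to-one.
\end{lemma}
\proof
Suppose that it is. By the Lusin--Novikov theorem, there is a Borel map $\iota \colon \Omega \to \mN$ on whose fibers it is injective. Replace $\kappa_k$ by $(\kappa_k,\iota)$, and refine the partition of $\Omega_s$ by the values of $\iota(x)$ and $\iota(sx)$. Then \eqref{eq-modular} still holds, and the maps $\kappa_k$ separate points. So they generate the Borel $\sigma$-algebra.

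Let $P_k(x)$ be the fiber of $\kappa_k$ containing $x$. Define a unit vector $\xi_k \in L^2(\Omega \times \Omega)$ by
$$\xi_k(x,y) = \mu(P_k(x))^{-1/2} \ \ \text{if} \ y \in P_k(x) \ , \qquad \xi_k(x,y) = 0 \ \ \text{otherwise.}$$
As $\mu$ has no atoms, $\langle \xi_k, 1 \rangle = \int \mu(P_k(x))^{1/2} \, d\mu(x)$ tends to $0$. For the diagonal action of $s \in \{s_1,s_2\}$,
$$\langle \xi_k \circ s, \xi_k \rangle = \int_{\Omega} \frac{\mu\left( P_k(x) \cap s^{-1} P_k(sx) \right)}{\mu(P_k(x))^{1/2} \, \mu(P_k(sx))^{1/2}} \ d\mu(x) \ .$$
If $x$ lies in the piece $Z$ of $\Omega_s$, then $s(P_k(x) \cap Z) = P_k(sx) \cap sZ$ by \eqref{eq-modular}. So the square of the integrand is at least
$$\frac{\mu(P_k(x) \cap Z)}{\mu(P_k(x))} \cdot \frac{\mu(P_k(sx) \cap sZ)}{\mu(P_k(sx))} \ .$$
By martingale convergence, this tends to $1$ for almost every $x \in Z$. Fatou's lemma gives $\liminf_k \langle \xi_k \circ s, \xi_k \rangle \geq 9/10$.

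Let $A$ be the sum of the four unitary operators on $L^2(\Omega \times \Omega)$ defined by $s_1^{\pm 1}, s_2^{\pm 1}$. We have shown that $\liminf_k \langle A \xi_k, \xi_k \rangle \geq 18/5$. On the other hand, $F_2$ freely permutes the non-constant Walsh functions. The orthogonal complement of the constants is therefore a multiple of the regular representation, on which $A$ has norm $2\sqrt{3}$ \cite{Kesten1959}. Since $\langle \xi_k, 1 \rangle \to 0$, we get $\limsup_k \langle A \xi_k, \xi_k \rangle \leq 2\sqrt{3} < 18/5$, a contradiction.
\endproof

\subsection{An invariant finite stage}

We prove Theorem~\ref{thm-main}(2). Suppose that $x \mapsto (M_x,[\fE_x])$ is a countable-to-one Borel map from $\Omega$ to $\Sol$ which sends each orbit into a homeomorphism class. Put $\G_x = \pi_1(M_x)$, and suppose that every prime has finite multiplicity in each of the orders $\Pi[\whG_x : \fE_x]$. A continuous surjection between compact metrizable spaces has a Borel section, so we may choose the representatives $\fE_x$ in a Borel way.

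For $s \in \{s_1,s_2\}$ and $x \in \Omega$, Corollary~\ref{cor-criterion} gives coverings $f \colon N \to M_x$ and $f' \colon N \to M_{sx}$, and elements $g \in \whG_x$ and $g' \in \whG_{sx}$, with the following property. Writing $\ad$ for conjugation, the map
\begin{equation}\label{eq-psi}
\psi_{x,s} = \ad(g') \circ f'_* \circ f_*^{-1} \circ \ad(g)^{-1}
\end{equation}
is an isomorphism from an open subgroup of $\whG_x$ containing $\fE_x$ to an open subgroup of $\whG_{sx}$, and it carries $\fE_x$ onto $\fE_{sx}$. We make these choices Borel, by taking the first suitable triple $(N,f_*,f'_*)$ in a fixed enumeration and then using a Borel section for $(g,g')$.

Choose $d$ so large that, for both values of $s$, the set $\Omega_s$ on which $f$ and $f'$ have degree at most $d$ has measure at least $9/10$. Form a graph on $\Omega$ with an edge from $x$ to $sx$ for each $x \in \Omega_s$. To this edge we attach $\psi_{x,s}$, and to its reverse we attach $\psi_{x,s}^{-1}$.

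Composing these maps along a finite path $c$ from $x$ to $y$ gives an injective homomorphism $\psi_c$ into $\whG_y$. Its domain $\dom(c)$ is an open subgroup of $\whG_x$ containing $\fE_x$, and $\psi_c(\fE_x) = \fE_y$. If $c'$ extends $c$ by one edge, then $\dom(c')$ is the preimage under $\psi_c$ of a subgroup of index at most $d$. So it has index at most $d$ in $\dom(c)$. Put
$$\fO_x = \bigcap \, \{ \dom(c) \mid c \ \text{is a finite path starting at} \ x \} \ \supset \ \fE_x \ .$$

\begin{lemma}\label{lem-open}
The subgroup $\fO_x$ is open in $\whG_x$. For $x \in \Omega_s$ we have $\psi_{x,s}(\fO_x) = \fO_{sx}$.
\end{lemma}
\proof
List the paths starting at $x$ as $c_0, c_1, \ldots$, with each path appearing after its initial segments. Put $\fH_j = \dom(c_0) \cap \cdots \cap \dom(c_j)$. Then $\fH_0 = \whG_x$ and $[\fH_j : \fH_{j+1}] \leq d$. So all prime factors of $[\whG_x : \fH_j]$ are at most $d$. This index also divides $\Pi[\whG_x : \fE_x]$, in which each of these finitely many primes has finite multiplicity. The indices are therefore bounded, and $\fO_x = \fH_j$ for some $j$.

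Any path starting at $sx$ can be preceded by the edge from $x$ to $sx$. Hence $\psi_{x,s}(\fO_x) \subset \fO_{sx}$. The reversed edge gives the opposite inclusion.
\endproof

The map $x \mapsto (M_x,\fO_x)$ is Borel and takes countably many values. Let $\kappa_k(x)$ consist of $M_x$, the group $\fO_x$, and the $\fO_x$-conjugacy class of the open subgroup $\fE_x \cdot \fO_x[k]$. Then $\kappa_k$ is a function of $\kappa_{k+1}$. The sequence $(\kappa_k(x))$ determines $(M_x,[\fE_x])$, so it is a countable-to-one function of $x$.

As $\fO_x$ and $\fO_{sx}$ are open, we can write $g \in \fO_x \gamma$ and $g' \in \fO_{sx} \gamma'$ in \eqref{eq-psi}, with $\gamma \in \G_x$ and $\gamma' \in \G_{sx}$ chosen in a Borel way. Up to inner automorphisms of $\fO_x$ and $\fO_{sx}$, the restriction of $\psi_{x,s}$ to $\fO_x$ is then
\begin{equation}\label{eq-countable}
\ad(\gamma') \circ f'_* \circ f_*^{-1} \circ \ad(\gamma)^{-1} \colon \fO_x \longrightarrow \fO_{sx} \ .
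\end{equation}
There are only countably many such isomorphisms. Partition $\Omega_s$ according to $M_x$, $M_{sx}$, $\fO_x$, $\fO_{sx}$ and the isomorphism \eqref{eq-countable}.

On each piece, one fixed isomorphism carries the conjugacy class of $\fE_x \cdot \fO_x[k]$ to that of $\fE_{sx} \cdot \fO_{sx}[k]$, for every $k$. So \eqref{eq-modular} holds, contrary to Lemma~\ref{lem-hjorth}. This proves Theorem~\ref{thm-main}(2).

\subsection{Isomorphism of residually finite groups}

Suppose that $x \mapsto G_x$ is a countable-to-one Borel map from $\Omega$ to residually finite marked groups, with $G_x \cong G_{sx}$ for $s \in \{s_1,s_2\}$. Let $F_x$ be the free group which marks $G_x$. Let $\kappa_k(x)$ consist of $F_x$ and the kernel of $F_x \to G_x/G_x[k]$. By residual finiteness, these data for all $k$ determine the marked group $G_x$.

Choose, in a Borel way, homomorphisms $F_x \to F_{sx}$ and $F_{sx} \to F_x$ which induce isomorphisms between $G_x$ and $G_{sx}$. Partition $\Omega_s = \Omega$ according to this pair of homomorphisms. On each piece, either one of $\kappa_k(x)$ and $\kappa_k(sx)$ is obtained from the other by taking the preimage under a fixed homomorphism. So \eqref{eq-modular} holds, contrary to Lemma~\ref{lem-hjorth}. This completes the proof of Theorem~\ref{thm-groups}.

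\section{Examples}\label{sec-examples}

We end with two examples. The first proves Theorem~\ref{thm-main}(3), by the use of property (T) that is standard for torsion-free abelian groups of finite rank (see \cite{Thomas2003}). The second shows that the choice of base in Theorem~\ref{thm-main}(1) matters.

\begin{ex}[Cyclic towers]\label{ex-cyclic}
{\rm
Let $\Pi$ be an infinite Steinitz number, and let $M = \Sigma_2 \times \mT^{n-2}$, where $\Sigma_2$ is the closed orientable surface of genus $2$. A unimodular vector $v \in \mZ_{\Pi}^4 = H^1(\Sigma_2;\mZ_{\Pi})$ defines a surjection $\whpi_1(M) \to \mZ_{\Pi}$. Its kernel $\fE_v$ determines $v$ up to a unit. We thus obtain a Borel injection
$$X_{\Pi} = \varprojlim_{m | \Pi} \ {\mathbb P}^3(\mZ/m) \longrightarrow \Sol(n,\Pi) \ , \qquad [v] \mapsto (M,[\fE_v]) \ .$$
The group ${\rm PSp}_4(\mZ)$ acts on $X_{\Pi}$ and preserves the limit of the uniform measures. Every element of ${\rm Sp}_4(\mZ)$ is induced by a homeomorphism of $\Sigma_2$, so each orbit lies in a homeomorphism class.

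This action is essentially free. Let $g \in {\rm Sp}_4(\mZ)$ be non-scalar. Some $2 \times 2$ minor of the matrix $(v,gv)$ is a non-zero integral quadratic form $\delta(v)$, and it vanishes when $g$ fixes $[v]$. If $p^{\infty}$ divides $\Pi$ for some $p$, then the fixed set is null, because $\delta$ has a null zero set over the $p$-adic integers. Otherwise, infinitely many primes $p$ divide $\Pi$. For all but finitely many of them, $\delta$ vanishes modulo $p$ with probability at most $2/p$. Again the fixed set is null.

The group ${\rm PSp}_4(\mZ)$ is infinite and has property (T), so by Adams and Spatzier \cite{AS1990} its orbit relation on $X_{\Pi}$ is not treeable. Treeability passes to Borel subrelations and to restrictions to Borel sets \cite[Proposition~3.3]{JKL2002}. Hence homeomorphism on $\Sol(n,\Pi)$ is not treeable. This completes the proof of Theorem~\ref{thm-main}.
}
\end{ex}

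\begin{ex}[Non-arithmetic bases]\label{ex-hyperbolic}
{\rm
Let $M$ be a closed non-arithmetic hyperbolic manifold of dimension at least $3$, with fundamental group $\G$. By Margulis' theorem, the commensurator $\G^+$ of $\G$ in the isometry group of hyperbolic space contains $\G$ with finite index. By Mostow rigidity, every isomorphism between finite index subgroups of $\G$ is conjugation by an element of $\G^+$. (See \cite{Margulis1991} for both results.)

If $\cS(M,\fE)$ and $\cS(M,\fE')$ are homeomorphic, then Corollary~\ref{cor-criterion} shows that $\fE$ and $\fE'$ are conjugate in the profinite completion of $\G^+$. So each homeomorphism class contains at most $[\G^+ : \G]$ points of $\Sol$ with base $M$, whatever the Steinitz order.
}
\end{ex}

\begin{remark}
{\rm
When $\pi_{\infty}(\Pi) = \emptyset$, Theorem~\ref{thm-main} shows that homeomorphism on $\Sol(n,\Pi)$ is neither treeable nor universal, but it does not identify the relation up to Borel reducibility. It would be interesting to know whether the complexity in this case depends on $\Pi$, and whether it increases with $n$.
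}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF1991} J.M.~Aarts and R.J.~Fokkink, {\it The classification of solenoids}, {\bf Proc. Amer. Math. Soc.}, 111:1161--1163, 1991.

\bibitem{AS1990} S.~Adams and R.~Spatzier, {\it Kazhdan groups, cocycles and trees}, {\bf Amer. J. Math.}, 112:271--287, 1990.

\bibitem{AMP2007} P.~Ara, M.A.~Moreno and E.~Pardo, {\it Nonstable $K$-theory for graph algebras}, {\bf Algebr. Represent. Theory}, 10:157--178, 2007.

\bibitem{BGS2003} L.~Bartholdi, R.~Grigorchuk and Z.~\v{S}uni\'{k}, {\it Branch groups}, {\bf Handbook of algebra, Vol.~3}, North-Holland, Amsterdam, 2003, 989--1112.

\bibitem{Baumslag1962} G.~Baumslag, {\it On generalised free products}, {\bf Math. Z.}, 78:423--438, 1962.

\bibitem{BEZ2021} D.E.-C.~Ben-Ezra and E.~Zelmanov, {\it On pro-$2$ identities of $2 \times 2$ linear groups}, {\bf Trans. Amer. Math. Soc.}, 374, 2021; arXiv:1910.05805.

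\bibitem{Bing1960} R.H.~Bing, {\it A simple closed curve is the only homogeneous bounded plane continuum that contains an arc}, {\bf Canad. J. Math.}, 12:209--230, 1960.

\bibitem{CK1970} J.~Cheeger and J.M.~Kister, {\it Counting topological manifolds}, {\bf Topology}, 9:149--151, 1970.

\bibitem{CHL2019} A.~Clark, S.~Hurder and O.~Lukina, {\it Classifying matchbox manifolds}, {\bf Geom. Topol.}, 23:1--27, 2019.

\bibitem{CHL2020} A.~Clark, S.~Hurder and O.~Lukina, {\it Pro-groups and generalizations of a theorem of Bing}, {\bf Topology Appl.}, 271, 2020; arXiv:1811.00288.

\bibitem{CM2016} M.I.~Cortez and K.~Medynets, {\it Orbit equivalence rigidity of equicontinuous systems}, {\bf J. Lond. Math. Soc. (2)}, 94:545--556, 2016.

\bibitem{DJK1994} R.~Dougherty, S.~Jackson and A.S.~Kechris, {\it The structure of hyperfinite Borel equivalence relations}, {\bf Trans. Amer. Math. Soc.}, 341:193--225, 1994.

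\bibitem{EK1971} R.D.~Edwards and R.C.~Kirby, {\it Deformations of spaces of imbeddings}, {\bf Ann. of Math. (2)}, 93:63--88, 1971.

\bibitem{ET2010} I.~Epstein and T.~Tsankov, {\it Modular actions and amenable representations}, {\bf Trans. Amer. Math. Soc.}, 362:603--621, 2010.

\bibitem{FO2002} R.~Fokkink and L.~Oversteegen, {\it Homogeneous weak solenoids}, {\bf Trans. Amer. Math. Soc.}, 354:3743--3755, 2002.

\bibitem{Gruenberg1957} K.W.~Gruenberg, {\it Residual properties of infinite soluble groups}, {\bf Proc. London Math. Soc. (3)}, 7:29--62, 1957.

\bibitem{Hjorth2005} G.~Hjorth, {\it A converse to Dye's theorem}, {\bf Trans. Amer. Math. Soc.}, 357:3083--3103, 2005.

\bibitem{HL2019} S.~Hurder and O.~Lukina, {\it Wild solenoids}, {\bf Trans. Amer. Math. Soc.}, 371:4493--4533, 2019.

\bibitem{HL2021} S.~Hurder and O.~Lukina, {\it The prime spectrum of solenoidal manifolds}, 2021; arXiv:2103.06825.

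\bibitem{HL2023} S.~Hurder and O.~Lukina, {\it Type invariants for non-abelian odometers}, 2023; arXiv:2305.00863.

\bibitem{HL2026} S.~Hurder and O.~Lukina, {\it Mapping class groups of solenoidal manifolds}, 2026; arXiv:2610.20131.

\bibitem{JKL2002} S.~Jackson, A.S.~Kechris and A.~Louveau, {\it Countable Borel equivalence relations}, {\bf J. Math. Log.}, 2:1--80, 2002.

\bibitem{Kechris1995} A.S.~Kechris, {\bf Classical descriptive set theory}, Graduate Texts in Mathematics, Vol.~156, Springer-Verlag, New York, 1995.

\bibitem{Kechris2005} A.S.~Kechris, {\it Unitary representations and modular actions}, {\bf Zap. Nauchn. Sem. POMI}, 326:97--144, 2005.

\bibitem{Kesten1959} H.~Kesten, {\it Symmetric random walks on groups}, {\bf Trans. Amer. Math. Soc.}, 92:336--354, 1959.

\bibitem{Margulis1991} G.A.~Margulis, {\bf Discrete subgroups of semisimple Lie groups}, Springer-Verlag, Berlin, 1991.

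\bibitem{McCord1965} M.C.~McCord, {\it Inverse limit sequences with covering maps}, {\bf Trans. Amer. Math. Soc.}, 114:197--209, 1965.

\bibitem{McMillan1963} D.R.~McMillan, Jr., {\it Homeomorphisms on a solid torus}, {\bf Proc. Amer. Math. Soc.}, 14:386--390, 1963.

\bibitem{NN1959} B.H.~Neumann and H.~Neumann, {\it Embedding theorems for groups}, {\bf J. London Math. Soc.}, 34:465--479, 1959.

\bibitem{RZ2000} L.~Ribes and P.~Zalesskii, {\bf Profinite groups}, Springer-Verlag, Berlin, 2000.

\bibitem{RT1972} J.T.~Rogers, Jr. and J.L.~Tollefson, {\it Homeomorphisms homotopic to induced homeomorphisms of weak solenoidal spaces}, {\bf Colloq. Math.}, 25:81--87, 1972.

\bibitem{Siebenmann1972} L.C.~Siebenmann, {\it Deformation of homeomorphisms on stratified sets}, {\bf Comment. Math. Helv.}, 47:123--163, 1972.

\bibitem{Sullivan2014} D.~Sullivan, {\it Solenoidal manifolds}, {\bf J. Singul.}, 9:203--205, 2014.

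\bibitem{Thomas2003} S.~Thomas, {\it The classification problem for torsion-free abelian groups of finite rank}, {\bf J. Amer. Math. Soc.}, 16:233--258, 2003.

\bibitem{Thomas2009} S.~Thomas, {\it The commensurability relation for finitely generated groups}, {\bf J. Group Theory}, 12:901--909, 2009.

\bibitem{TV1999} S.~Thomas and B.~Velickovic, {\it On the complexity of the isomorphism relation for finitely generated groups}, {\bf J. Algebra}, 217:352--373, 1999.

\bibitem{Zubkov1987} A.N.~Zubkov, {\it Non-abelian free pro-$p$-groups cannot be represented by $2$-by-$2$ matrices}, {\bf Siberian Math. J.}, 28:742--747, 1987.

\end{thebibliography}

\end{document}
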